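# Box-Spectraplex Games via Dynamic Trace Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

A box-spectraplex game is the semidefinite program that minimizes the top eigenvalue of a weighted sum of $n\times n$ matrices over bounded weights. Jambulapati and Tian solve games of width $L$ to error $\epsilon$ with $\tilde O((L/\epsilon)^{7/2})$ matrix-vector products with the input matrices and their absolute values. They asked whether a factor $L/\epsilon$, and the access to absolute values, can be removed. We remove both and prove a matching lower bound: the query complexity is $\tilde\Theta(\min\{n,(L/\epsilon)^{5/2}\})$. The upper bound uses a width parameter that can be polynomially smaller than theirs, and it extends from the box to arbitrary convex domains. The algorithm builds on the dynamic trace estimation method of Dharangutte and Musco. We damp matrix multiplicative weights at every time scale, so that estimating the gradients of *all* its iterates costs about as much as estimating one.

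## 1 Introduction

Many semidefinite programs ask for bounded weights that make a weighted sum of symmetric matrices small:
$$\min_{x\in[-1,1]^m}\ \lambda_{\max}\Big(A_0+\sum_{i=1}^m x_iA_i\Big)+c^Tx. \tag{1}$$
The top eigenvalue is a maximum over the *spectraplex* $\mathcal S=\{Y\succeq0:\operatorname{tr}Y=1\}$, so (1) is called a box-spectraplex game [JT23]. One example is the dual of the standard relaxation of sparse PCA [dEJL07]. Another, with rank-one $A_i$, is used to build spectral sparsifiers [JRT24]. Diagonal matrices give box-constrained $\ell_\infty$ regression [She17]. On large instances eigendecompositions are too expensive, and solvers access the matrices only through matrix-vector products.

### 1.1 Static Gradient Estimation

First-order methods for (1) keep an implicit iterate $Y\propto\exp(\sum_i\theta_iA_i)$, and each step needs the traces $\operatorname{tr}(A_iY)$. Following Arora and Kale [AK07], these are estimated by multiplying $Y^{1/2}$ by $\tilde O(\epsilon^{-2})$ random vectors. At unit width, each multiplication takes $\tilde O(\epsilon^{-1/2})$ products with the inputs. Matrix multiplicative weights (MMW) runs for $\tilde O(\epsilon^{-2})$ steps, for a total of $\tilde O(\epsilon^{-9/2})$.

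Jambulapati and Tian [JT23] reduce the number of steps by using area convexity. Their solver makes
$$\tilde O\big((L_{\rm abs}/\epsilon)^{7/2}\big)\text{ products, where } L_{\rm abs}=\|A_0\|_2+\Big\|\sum_{i\ge1}|A_i|\Big\|_2 .$$
To our knowledge, this is the best previous bound for (1) that is polylogarithmic in the dimensions. It needs products with the matrices $|A_i|=(A_i^2)^{1/2}$, which can be dense when $A_i$ is sparse. They leave open whether this access and a factor $L_{\rm abs}/\epsilon$ can be avoided, for example by sketches of rank $\tilde O(L_{\rm abs}/\epsilon)$ [JT23, Sections 1.1 and 1.2].

### 1.2 Spectraplex Games

We treat a more general problem. Write $A(x)=\sum_{i=0}^m x_iA_i$.

> **Problem 1 (Spectraplex game).** Let $A_0,\dots,A_m\in\mathbb R^{n\times n}$ be symmetric, let $\mathcal X\subset\mathbb R^{m+1}$ be compact and convex, and let $f$ be continuous and convex on $\mathcal X$. We are given a *width* $L$ such that
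> $$\Big\|\sum_i s_ix_iA_i\Big\|_2\le L\quad\text{for all }x\in\mathcal X\text{ and all signs }s_i=\pm1 .$$
> With $\phi(x,Y)=\langle A(x),Y\rangle+f(x)$, find $x\in\mathcal X$ and $Y\in\mathcal S$ such that
> $$\operatorname{gap}(x,Y):=\max_{U\in\mathcal S}\phi(x,U)-\min_{u\in\mathcal X}\phi(u,Y)\le\epsilon .$$

The game (1) is the case $\mathcal X=\{1\}\times[-1,1]^m$ with $f$ linear.

**Note on the width.** For (1), we can always take $L\le L_{\rm abs}$, and the difference can be large. If $A_0=0$ and $A_i=e_1e_{i+1}^T+e_{i+1}e_1^T$, then $L=\sqrt m$ is valid, while $L_{\rm abs}=m$.

A **query** submits a vector $v$ and receives $A_0v,\dots,A_mv$. Our algorithms use queries only to form $A(\theta)v$ and $(v^TA_iv)_i$. The first algorithm accesses $\mathcal X$ and $f$ only through **best responses**, which are minimizers of $\langle g,x\rangle+f(x)$ over $\mathcal X$. For (1), a best response takes $O(m)$ time. We work in exact real arithmetic, and $\tilde O$ hides factors polylogarithmic in $m$, $n$, $L/\epsilon$ and $1/\delta$, which we have not optimized.

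### 1.3 Main Result

**Theorem 1.1.** *For any $\epsilon\in(0,L)$ and $\delta\in(0,1)$, AnchorShift (Algorithm 1) solves Problem 1 with probability $1-\delta$ using*
$$\tilde O\big((L/\epsilon)^{5/2}\big)$$
*queries and $\tilde O((L/\epsilon)^2)$ best responses. The matrix $Y$ can be returned in factored form with rank $\tilde O((L/\epsilon)^2)$.*

If the matrices have $\mathrm{nnz}$ nonzero entries in total, the running time for (1) is $\tilde O((\mathrm{nnz}+m+n)(L/\epsilon)^{5/2})$. The matrices $|A_i|$ are never used.

The proof starts from the idea behind the DeltaShift algorithm of Dharangutte and Musco [DM21]. To estimate the trace of a slowly changing matrix, they apply the same random vectors to the current matrix and to the previous one. The error then scales with the size of the change, and damping keeps old errors from accumulating. In their setting the matrix sequence is given. In ours the solver chooses it, so we can apply damping to the sequence itself. We pull each iterate toward averages of past iterates, one for each dyadic time scale. The squared changes, summed over all scales, then total $\tilde O(1)$, and $\tilde O(\epsilon^{-2})$ random vectors suffice for the entire run.

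Section 4 contains two further results.

- Every randomized algorithm for (1) needs $\Omega(\min\{n,(L_{\rm abs}/\epsilon)^{5/2}\})$ queries, even if it knows all the $|A_i|$ for $i\geq 1$ and returns only $x$ (Theorem 4.1). Since $n$ queries reveal the whole input, this determines the query complexity up to logarithmic factors.
- For (1), the same query bound can be reached in $\tilde O(L/\epsilon)$ iterations, with sketches of average rank $\tilde O(L/\epsilon)$ (Theorem 4.3).

### 1.4 Related Work

When $\mathcal X$ is the simplex, $\tilde O(\epsilon^{-5/2})$ queries were achieved in [BBN13, AL17, CDST19]. These methods use a strongly convex regularizer of small range on $\mathcal X$. The box has none, and the corresponding bound for (1) loses a factor of $m$ [JT23]. Lee and Padmanabhan [LP20] use variance reduction to solve diagonally constrained programs in $\tilde O(\mathrm{nnz}/\epsilon^{7/2})$ time. Recent work gives nearly tight matrix-vector bounds for games between vectors [KOS26, DK26]. Interior point methods such as [SZ26] reach high accuracy in superlinear time.

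Besides [DM21], we borrow several ideas. Woodruff, Zhang and Zhang [WZZ22] organize dynamic trace estimates in a binary tree. Anchoring to a single snapshot appears in variance-reduced game solvers [CJST19, AM22], and we average snapshots in the dual space as in [AM22]. Bounding squared movement through a nonnegative sum of regrets is standard in learning in games [APFS22]. A related multiscale bound on the trajectory of vector multiplicative weights is proved in [ZZCDL24].

Our lower bound uses the Wishart conditioning argument of [BHSW20] and the fact that a design measurement detects Frobenius distance [AE07]. Lower bounds for finding many eigenvectors in a spiked model appear in [SER18].

## 2 Preliminaries

**Notation.** We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle P,Q\rangle=\operatorname{tr}(P^TQ)$. In parameter choices, $C$ is a sufficiently large absolute constant. We assume $n\ge3$. For the upper bounds we rescale so that $L=1$.

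Let $A^*(R)=(\langle A_i,R\rangle)_i$ and $\|g\|_{\mathcal X}=\max_{x\in\mathcal X}\sum_i|x_ig_i|$. This seminorm is monotone in each $|g_i|$, and for (1) it is the $\ell_1$ norm. The width assumption gives, for every square $R$,
$$\|A^*(R)\|_{\mathcal X}\le\|R\|_*. \tag{2}$$
We repeatedly use the following consequence of Hölder's inequality, for a real random variable $z$:
$$\mathbb E z^4\le K(\mathbb E z^2)^2\ \implies\ \mathbb E|z|\ge(\mathbb E z^2/K)^{1/2}. \tag{3}$$

**Matrix exponentials.** Define
$$E(\theta)=e^{A(\theta)/2},\qquad \Psi(\theta)=\log\|E(\theta)\|_F^2,\qquad Z(\theta)=\frac{E(\theta)}{\|E(\theta)\|_F},\qquad Y(\theta)=Z(\theta)^2\in\mathcal S .$$
Let $\rho(\theta,\theta')=\|Z(\theta)-Z(\theta')\|_F$, and let $D(U\|Y)=\operatorname{tr}U(\log U-\log Y)\ge0$ be the relative entropy on $\mathcal S$.

**Fact 2.1.** *For all $U\in\mathcal S$ and all $\theta,a$:*

1. *The map $\theta\mapsto D(U\|Y(\theta))$ is convex and is at most $\log n$ at $\theta=0$.*
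2. $\langle A(\theta-a),U-Y(\theta)\rangle=D(U\|Y(a))-D(U\|Y(\theta))-D(Y(\theta)\|Y(a))$.
3. $\rho(\theta,a)^2\le D(Y(\theta)\|Y(a))$ *and* $\|Y(\theta)-Y(a)\|_*\le2\rho(\theta,a)$.

Parts 1 and 2 follow from $D(U\|Y(\theta))=\operatorname{tr}U\log U-\langle A(\theta),U\rangle+\Psi(\theta)$ and the convexity of $\Psi$. The first half of part 3 is Klein's inequality applied to $p\log(p/q)-p+q\ge(\sqrt p-\sqrt q)^2$. The second half follows from $Z^2-Z'^2=Z(Z-Z')+(Z-Z')Z'$.

**Fact 2.2 (Lanczos method; see [SV14, CDST19]).** *Let $H$ be symmetric with $\|H\|_2\le r$, and let $\zeta\in(0,1/2)$. Given $v$, one can compute $w$ with $\|w-e^Hv\|\le\zeta\|e^H\|_2\|v\|$ using $O(\sqrt{r\log(1/\zeta)}+\log(1/\zeta))$ products with $H$ and $\tilde O(n)$ further operations per product.*

**Hutchinson's estimator.** A *sketch with $\ell$ columns* is a matrix $G$ with $\ell$ columns and independent uniform entries $\pm1/\sqrt\ell$. The Hanson–Wright inequality [RV13] gives the following bound.

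**Fact 2.3.** *Let $\ell\ge\Lambda\ge1$. For any fixed square matrix $R$, with probability $1-2e^{-\Lambda}$,*
$$|\operatorname{tr}(G^TRG)-\operatorname{tr}R|=O\big(\sqrt{\Lambda/\ell}\big)\|R\|_F .$$

## 3 Main Algorithmic Result

The gradient at $Y=Z^2$ has entries $\operatorname{tr}(ZA_iZ)$. Tracking it is therefore a collection of $m+1$ dynamic trace estimation problems, whose errors are governed by Frobenius norms. The next lemma shows that these norms combine with no loss in $m$.

**Lemma 3.1.** *For any matrices $P,Q$ with $n$ rows, the vector $s$ with entries $s_i=\|P^TA_iQ\|_F$ satisfies $\|s\|_{\mathcal X}\le3\|P\|_F\|Q\|_F$.*

*Proof.* Let $u,v$ be independent random sign vectors, and put $z_i=(Pu)^TA_i(Qv)$. Then $\mathbb Ez_i^2=s_i^2$ and $\mathbb Ez_i^4\le3\,\mathbb E\|P^TA_iQv\|^4\le9s_i^4$. So $s_i\le3\,\mathbb E|z_i|$ by (3). Monotonicity and convexity of the seminorm, together with (2), give
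$$\|s\|_{\mathcal X}\le3\,\mathbb E\|z\|_{\mathcal X}\le3\,\mathbb E\|Pu\|\|Qv\|\le3\|P\|_F\|Q\|_F.\qquad\square$$

A rough count shows that dynamic estimation alone does not reach Theorem 1.1. DeltaShift tracks $T$ changes of size $\alpha$ with $\tilde O(T\alpha/\epsilon^2)$ vectors. Plain MMW has $T\approx\epsilon^{-2}$ and $\alpha\approx\epsilon$, which suggests $\epsilon^{-3}$ vectors and $\epsilon^{-7/2}$ queries. The dependence on $T\alpha$ is essentially optimal for arbitrary sequences [WZZ22]. We therefore change the sequence.

### 3.1 Our Approach

**Estimating one difference.** For a sketch $G$, let
$$W_G(\theta)=\frac{E(\theta)G}{\|E(\theta)G\|_F},\qquad S_G(\theta)=A^*\big(W_G(\theta)W_G(\theta)^T\big).$$
Given a tolerance $\xi$ and a confidence parameter $\Lambda$, the routine $\mathrm{Diff}(\theta,\theta')$ has two steps.

1. Draw $G$ with $\lceil C\Lambda\rceil$ columns, and compute $\hat\rho=\|W_G(\theta)-W_G(\theta')\|_F$.
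2. Draw a new $G$ with $\lceil C\Lambda(1+\hat\rho^2/\xi^2)\rceil$ columns, and return $S_G(\theta)-S_G(\theta')$.

**Lemma 3.2.** *Let $\|A(\theta)\|_2,\|A(\theta')\|_2\le r$, $\xi\in(0,1)$ and $\Lambda\ge\log(n/\xi)$. With probability $1-O(me^{-\Lambda})$, all of the following hold.*

- *$\mathrm{Diff}(\theta,\theta')$ is within $\xi$ of $A^*(Y(\theta)-Y(\theta'))$ in $\|\cdot\|_{\mathcal X}$.*
- *It uses $O(\Lambda(1+\rho(\theta,\theta')^2/\xi^2))$ columns, each costing $O(\sqrt{r\Lambda}+\Lambda)$ queries.*
- *The same columns give $\Psi(\theta)-\Psi(\theta')$ to within $\xi$.*

*With the same probability, $S_G(0)$ with $\lceil C\Lambda/\xi^2\rceil$ columns is within $\xi$ of $A^*(Y(0))$.*

The proof is in Appendix A. What matters is that the cost is *quadratic* in the distance $\rho$.

**Damping the iterates.** Let $T=2^J$, and set $\theta_s=0$ for $s\le0$. For $0\le j\le J$ and $0\le t<T$, let $b_j(t)=2^j\lfloor t/2^j\rfloor$. The level-$j$ *anchor* is the average of the most recently completed block of $2^j$ iterates:
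$$a_j(t)=2^{-j}\sum_{s=b_j(t)-2^j+1}^{b_j(t)}\theta_s .$$
Thus $a_0(t)=\theta_t$ and $a_J(t)=0$, and $a_j(t)$ changes only when $2^j$ divides $t$. Given $x_t\in\mathcal X$ and a step size $\eta$, the update is
$$\theta_{t+1}=\frac{\eta x_t+\sum_{j=0}^J2^{-j}a_j(t)}{\sum_{j=0}^J2^{-j}}. \tag{4}$$
By induction, every iterate and anchor $\theta$ satisfies $\|A(\theta)\|_2\le\eta T$. Write $Y_t=Y(\theta_t)$ and $Z_t=Z(\theta_t)$.

A *link* is a pair $(j,b)$ with $0\le j\le J$, $0\le b<T$ and $2^j\mid b$. It is *active* at the times $b\le t<b+2^j$. Define
$$\Delta_{J,0}=Z(0),\qquad \Delta_{j,b}=Z(a_j(b))-Z(a_{j+1}(b))\quad(j<J).$$
Both anchors of a link are constant while it is active. Hence $Z_t$ is a telescoping sum over the $J+1$ links active at time $t$:
$$Z_t=\sum_{j=0}^J\Delta_{j,b_j(t)}. \tag{5}$$
The algorithm computes one estimate for each link.

> **Algorithm 1: AnchorShift**
>
> **Input:** query access to $A_0,\dots,A_m$; horizon $T=2^J$; step size $\eta$; tolerance $\tau$; failure probability $\delta$.
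> **Output:** $\bar x=\frac1T\sum_{t<T}x_t$ and, implicitly, $\bar Y=\frac1T\sum_{t<T}Y_t$.
>
> 1. Set $\xi=\tau/(J+1)$ and $\Lambda=\log(CmnT/(\xi\delta))$.
> 2. Set $h_J\gets S_G(0)$, where $G$ has $\lceil C\Lambda/\xi^2\rceil$ columns.
> 3. For $t=0,\dots,T-1$:
>    - (a) For $j=J-1,\dots,0$: if $2^j\mid t$, set $h_j\gets h_{j+1}+\mathrm{Diff}(a_j(t),a_{j+1}(t))$.
>    - (b) Set $g_t\gets h_0$, and let $x_t$ minimize $\langle g_t,x\rangle+f(x)$ over $\mathcal X$.
>    - (c) Compute $\theta_{t+1}$ by (4).

The analysis uses three quantities:
$$\Gamma=(J+1)\log n,\qquad \mathcal V=\sum_{\text{links}}\|\Delta_{j,b}\|_F^2,\qquad \mathcal M=\sum_{t<T}\sum_{j=0}^J2^{-j}\rho(\theta_{t+1},a_j(t))^2 .$$
The next two lemmas hold for *any* rule that chooses $x_t\in\mathcal X$ from the past in step 3(b).

**Lemma 3.3 (Tracking).** *With probability $1-\delta/2$, we have $\|g_t-A^*(Y_t)\|_{\mathcal X}\le\tau$ for all $t<T$, and the number of queries is*
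$$O\Big(\Lambda\big(T+\mathcal V/\xi^2\big)\big(\sqrt{\eta T\Lambda}+\Lambda\big)\Big).$$

*Proof.* There are fewer than $2T$ links, and each uses fresh sketches. Apply Lemma 3.2 to each link, conditionally on the past, and take a union bound. Downward induction on $j$ shows that $h_j$ is within $(J+1-j)\xi$ of $A^*(Y(a_j(t)))$. Taking $j=0$ gives the error bound. Summing the costs over the links gives the query bound. $\square$

**Lemma 3.4 (Damping).** *We have $\mathcal V\le1+6\mathcal M$. Moreover, for every $U\in\mathcal S$,*
$$\eta\sum_{t<T}\langle A(x_t),U-Y_{t+1}\rangle+\mathcal M\le\Gamma. \tag{6}$$

*Proof.* Let $j<J$, and let $(j,b)$ be active at time $t$. By the triangle inequality,
$$\|\Delta_{j,b}\|_F^2\le2\rho(\theta_{t+1},a_j(t))^2+2\rho(\theta_{t+1},a_{j+1}(t))^2 .$$
Average over the $2^j$ active times, and sum over these links. The first terms contribute at most $2\mathcal M$ and the second at most $4\mathcal M$. The link $(J,0)$ contributes $1$.

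For (6), rewrite (4) as $\eta x_t=\sum_j2^{-j}(\theta_{t+1}-a_j(t))$. Parts 2 and 3 of Fact 2.1 give
$$\eta\sum_{t<T}\langle A(x_t),U-Y_{t+1}\rangle+\mathcal M\le\sum_{j=0}^J2^{-j}\sum_{t<T}\Big[D(U\|Y(a_j(t)))-D(U\|Y_{t+1})\Big].$$
Fix $j$. The positive terms from the times when $(j,b)$ is active add up to $D(U\|Y(a_j(b)))$. For $b=0$ this is at most $\log n$. For $b>0$, convexity bounds it by
$$2^{-j}\sum_{s=b-2^j+1}^{b}D(U\|Y_s).$$
These ranges of $s$ are disjoint subsets of $\{1,\dots,T\}$, so the negative terms cancel them. Each level therefore contributes at most $\log n$. $\square$

Inequality (6) bounds the regret and the movement together. Since a duality gap is never negative, it controls both the error and the cost of estimation.

**Theorem 1.1 (Restated).** *Let $L=1$ and $\eta=\tau=\epsilon/C$. Let $T=2^J$ be the least power of two with $\tau^2T\ge(J+1)\log n$. With probability $1-\delta$, Algorithm 1 solves Problem 1 using $\tilde O(\epsilon^{-5/2})$ queries and $T=\tilde O(\epsilon^{-2})$ best responses. The matrix $Y$ can be returned in factored form with rank $\tilde O(\epsilon^{-2})$.*

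*Proof.* By minimality, $\Gamma\le\tau^2T\le2\Gamma$. Condition on the event of Lemma 3.3. Since $x_t$ is a best response to $g_t$,
$$\phi(x_t,Y_t)\le\phi(u,Y_t)+2\tau\quad\text{for all }u\in\mathcal X .$$
By Fact 2.1,
$$\eta\langle A(x_t),Y_{t+1}-Y_t\rangle\le2\eta\,\rho(\theta_{t+1},\theta_t)\le2\eta^2+\tfrac12\rho(\theta_{t+1},\theta_t)^2 .$$
The last terms sum to at most $\mathcal M/2$. Substituting both bounds into (6), we get for all $U$ and $u$
$$\eta\sum_{t<T}\big[\phi(x_t,U)-\phi(u,Y_t)\big]+\tfrac12\mathcal M\le\Gamma+4\tau^2T .$$
Now use the convexity of $f$ and maximize over $U$ and $u$:
$$\tau T\operatorname{gap}(\bar x,\bar Y)+\tfrac12\mathcal M\le5\tau^2T\le10\Gamma .$$
Both terms on the left are nonnegative. So $\operatorname{gap}(\bar x,\bar Y)\le5\tau$ and $\mathcal M\le20\Gamma$, and Lemma 3.4 gives $\mathcal V=O(\Gamma)$. Since $\eta T\le2\Gamma/\tau$, Lemma 3.3 bounds the number of queries by $\tilde O(\tau^{-2})\cdot\tilde O(\tau^{-1/2})$.

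Lemma 3.5 below supplies the factored form and increases the gap by $O(\tau)$. $\square$

### 3.2 Returning $Y$ in Factored Form

The matrix $\bar Y$ is an average of $T$ exponentials. Sketching each one accurately would be too expensive, but (5) shows that the errors of coarse sketches average out.

**Lemma 3.5.** *Suppose that all applications of Lemma 3.2 in Algorithm 1 succeed and that $\mathcal V=O(\Gamma)$. With $\tilde O(T+\tau^{-2})$ further sketch columns, one can form a matrix $F$ with that many columns such that, with probability $1-\delta/2$,*
$$\Big\|A^*\big(FF^T/\|F\|_F^2-\bar Y\big)\Big\|_{\mathcal X}=O(\tau).$$

*Proof.* Start from $\Psi(0)=\log n$ and add the scalar estimates of Lemma 3.2 along the active links. This gives $\psi_t$ with $|\psi_t-\Psi(\theta_t)|\le\tau$. Thus $e^{-\psi_t/2}E(\theta_t)=\sqrt{\nu_t}Z_t$, where $\nu_t=1+O(\tau)$. Draw independent sketches $G_t$ with $\ell=\lceil\Lambda(1+J^2\Gamma^2/(\tau^2T))\rceil$ columns, and set
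$$F=T^{-1/2}\big[\sqrt{\nu_0}Z_0G_0,\ \dots,\ \sqrt{\nu_{T-1}}Z_{T-1}G_{T-1}\big].$$
Then $\langle A_i,FF^T\rangle$ is Hutchinson's estimator for the block diagonal matrix $R_i$ with blocks $\nu_tZ_tA_iZ_t/T$. By (2), the vector $(\operatorname{tr}R_i)_i$ is within $O(\tau)$ of $A^*(\bar Y)$.

Let $K$ be the horizontal concatenation of all the $\Delta_{j,b}$, so that $\|K\|_F^2=\mathcal V$. By (5), $Z_tA_iZ_t$ is a sum of $(J+1)^2$ distinct blocks of $K^TA_iK$. Hence
$$\|R_i\|_F=O(J/\sqrt T)\,\|K^TA_iK\|_F .$$
By Fact 2.3, a union bound and Lemma 3.1, the estimation error in $\|\cdot\|_{\mathcal X}$ is $O(\sqrt{\Lambda/(\ell T)}\,J\mathcal V)=O(\tau)$. Applying Fact 2.3 with $I$ in place of $A_i$ gives $\|F\|_F^2=1+O(\tau)$. Finally, Fact 2.2 with $\zeta=\tau/\sqrt n$ computes $F$ to Frobenius error $O(\tau)$, which by (2) adds $O(\tau)$ to the error. $\square$

## 4 Lower Bound and Algorithm Improvements

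We now specialize to the game (1). We first show that the exponent $5/2$ is optimal, and then reduce the number of iterations.

### 4.1 Lower Bound

**Theorem 4.1.** *Suppose $\min\{n,\epsilon^{-5/2}\}$ exceeds a sufficiently large constant. Consider a randomized algorithm that, on every instance of (1) with $L_{\rm abs}\le2$, returns an $\epsilon$-optimal $x$ with probability $2/3$. It must make $\Omega(\min\{n,\epsilon^{-5/2}\})$ queries. This holds even when $m=O(n^4)$ and $A_1,\dots,A_m$ are fixed, known, rank-one PSD matrices.*

In the hard instance, $A_0$ has a hidden kernel of dimension about $\epsilon^{-2}$, and every good $x$ reveals a constant fraction of it. The following lemma, proved in Appendix B, shows that such a kernel is hard to find.

**Lemma 4.2.** *Let $X\in\mathbb R^{n\times(n-k)}$ have independent standard Gaussian entries, and let $P$ be the orthogonal projector onto $\ker X^T$. Let $V\in\mathbb R^{n\times q}$ hold $q\le n-k-2$ orthonormal, adaptively chosen queries to $XX^T$. Then*
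$$\mathbb E\operatorname{tr}(V^TPV)\le\frac{qk}{n-q-k-1}.$$

*Proof of Theorem 4.1.* Let $k=\lceil(12n)^{4/5}\rceil$. We first show that, for large $n$ and $\epsilon\le1/(52\sqrt k)$, more than $r=\lfloor10^{-5}n\rfloor$ queries are needed.

**The instance.** Let $w_1,\dots,w_m\in\{\pm1\}^n$ be an $8$-wise independent family with $m=O(n^4)$ [ABI86]. With $X$ as in Lemma 4.2, set
$$A_0=-\frac{XX^T}{9n},\qquad A_i=\frac{w_iw_i^T}{m},\qquad c_i=-\frac1m .$$
Then $\sum_{i\ge1}|A_i|=I$. The objective equals $\lambda_{\max}(A_0+H(x))$, where
$$H(x)=\frac1m\sum_{i\ge1}x_i(w_iw_i^T-I).$$

Let $R$ be symmetric, and let $R^\circ$ be its off-diagonal part. For a uniform member $w$ of the family, $z=w^TRw-\operatorname{tr}R$ has the same first four moments as it does for independent signs. So $\mathbb Ez^2=2\|R^\circ\|_F^2$, and $\mathbb Ez^4\le81(\mathbb Ez^2)^2$ by Bonami's lemma for quadratic polynomials [O'D14]. By (3),
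$$\tfrac{\sqrt2}{9}\|R^\circ\|_F\le\mathbb E|w^TRw-\operatorname{tr}R|\le\sqrt2\|R\|_F. \tag{7}$$
The upper bound implies that $\|H(x)\|_F\le\sqrt2$ for every $x$ in the box.

**A likely event.** With probability at least $1-2e^{-s^2/2}$, all singular values of $X$ lie within $\sqrt{n-k}+s$ of $\sqrt n$ [DS01, Theorem II.13]. Take $s=k/(4\sqrt n)$, which tends to infinity. The singular values then lie in $[k/(4\sqrt n),3\sqrt n]$. Also, each $P_{ii}$ has the law of $\chi^2_k/(\chi_k^2+\chi^2_{n-k})$, with independent variables. Since $k=o(n)$, it exceeds $1/4$ with probability $e^{-\Omega(n)}$. So, with probability $1-o(1)$,
$$\|A_0\|_2\le1,\qquad -A_0\succeq\frac{k^2}{144n^2}(I-P)\succeq\frac{I-P}{\sqrt k},\qquad \max_iP_{ii}\le\frac14. \tag{8}$$

**The optimal value.** Assume (8). By the minimax theorem, the optimal value is
$$\max_{Y\in\mathcal S}\ \langle A_0,Y\rangle-\mathbb E|w^TYw-1| .$$
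Both terms are nonpositive. If $\langle Y,P\rangle\le1/2$, the first is at most $-1/(2\sqrt k)$. Otherwise $\langle Y^\circ,P\rangle\ge1/4$, so $\|Y^\circ\|_F\ge1/(4\sqrt k)$, and by (7) the second is at most $-1/(26\sqrt k)$. The optimal value is therefore at most $-1/(26\sqrt k)$.

Since $A_0P=0$, the objective at $x$ is at least $\langle H(x),P/k\rangle$. Hence every $\epsilon$-optimal $x$ satisfies
$$|\langle H(x),P\rangle|\ge\sqrt k/52. \tag{9}$$

**A good solution reveals the kernel.** Fix the random seed of an algorithm that makes at most $r$ queries and returns $x$. Only its products with $A_0$ depend on $X$, and we may assume that its queries are orthonormal.

Write $H(x)=H_1+H_2$, where $H_1$ keeps the $r$ eigenvalues of largest magnitude. Then $\|H_2\|_2\le\sqrt{2/r}$. Append queries so that there are $q=2r$ in total and their span contains the range of $H_1$. The eigenvalues of $V^TPV$ lie in $[0,1]$, so
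$$|\langle H(x),P\rangle|\le\sqrt2\,\|V^TPV\|_F+k\sqrt{2/r}\le\sqrt{2\operatorname{tr}(V^TPV)}+o(\sqrt k).$$
For large $n$, (9) thus forces $\operatorname{tr}(V^TPV)\ge k/6000$. By Lemma 4.2, this trace has expectation at most $4\cdot10^{-5}k$. By Markov's inequality, the probability that (8) holds and the algorithm succeeds is at most $0.24$. A correct algorithm makes this probability at least $2/3-o(1)$, which is a contradiction.

**General parameters.** Use the construction in the largest dimension $n'\le n$ that meets the condition on $\epsilon$. Then $n'=\Theta(\min\{n,\epsilon^{-5/2}\})$. Pad $A_0$ with the block $-I$ and the other matrices with zeros. Testing on a kernel vector shows that the original block always has top eigenvalue at least $-1$, so the objective is unchanged. $\square$

### 4.2 Improved Algorithm

On the box, we can replace best responses by a rule that treats each gradient as a prediction of the next. For $i\ge1$, let
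$$p_{t,i}=g_{t,i}+c_i,\qquad s_{t,i}=\Big(\sum_{r<t}(g_{r+1,i}-g_{r,i})^2\Big)^{1/2}.$$
**AnchorShift++** is Algorithm 1 with $x_t$ in step 3(b) given by $x_{t,0}=1$ and
$$x_{t,i}\in\operatorname*{argmin}_{|z|\le1}\ \Big(p_{t,i}+\sum_{r=1}^tp_{r,i}\Big)z+\frac{s_{t,i}}2z^2. \tag{10}$$
This is a known optimistic form of AdaGrad [DHS11, RS13, MY16]. The new step is to show that, along a damped trajectory, its regret is at most $O(\sqrt J)(1+\mathcal M)$ plus estimation errors. Inequality (6) can absorb this amount with a nearly constant step size.

**Theorem 4.3.** *For any $\epsilon\in(0,L)$ and $\delta\in(0,1)$, AnchorShift++ solves (1) to duality gap $\epsilon$ with probability $1-\delta$, in $\tilde O(L/\epsilon)$ iterations. It uses $\tilde O((L/\epsilon)^2)$ sketch columns and $\tilde O((L/\epsilon)^{5/2})$ queries in total, and the queries can be made in $\tilde O((L/\epsilon)^{3/2})$ adaptive rounds.*

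The proof is in Appendix C. With exact gradients, it also gives a deterministic method with $\tilde O(L/\epsilon)$ iterations. This is the iteration count of [JT23], up to logarithmic factors, with $L$ in place of $L_{\rm abs}$ and without the matrices $|A_i|$.

## Appendix A: High Probability Proofs

*Proof of Lemma 3.2.* Write $Z=Z(\theta)$, $Z'=Z(\theta')$ and $\rho=\|Z-Z'\|_F$. Primes denote quantities evaluated at $\theta'$. Let $G$ have $\ell\ge C\Lambda$ columns, and put $\kappa=\sqrt{\Lambda/\ell}$. We first assume that products with $E(\theta)$ and $E(\theta')$ are exact.

**Errors under a common sketch.** Define
$$a=A^*(Z^2),\qquad e_i=\operatorname{tr}(G^TZA_iZG)-a_i,\qquad s=\|ZG\|_F^2-1 .$$
Then
$$S_G(\theta)-a=\frac{e-sa}{1+s}.$$
Apply Fact 2.3 to $ZA_iZ$, to $Z'A_iZ'$ and to their difference, for every $i$, and also with $I$ in place of $A_i$. Since
$$ZA_iZ-Z'A_iZ'=(Z-Z')A_iZ+Z'A_i(Z-Z'),$$
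Lemma 3.1 shows that, with probability $1-O(me^{-\Lambda})$,
$$\|e\|_{\mathcal X},\ \|e'\|_{\mathcal X},\ |s|,\ |s'|=O(\kappa),\qquad \|e-e'\|_{\mathcal X},\ |s-s'|=O(\kappa\rho).$$
For large $C$, both $|s|$ and $|s'|$ are at most $1/2$. By (2) and Fact 2.1, we have $\|a\|_{\mathcal X},\|a'\|_{\mathcal X}\le1$ and $\|a-a'\|_{\mathcal X}\le2\rho$. So the numerators $e-sa$ and $e'-s'a'$ have seminorm $O(\kappa)$ and differ by $O(\kappa\rho)$. It follows that
$$\|S_G(\theta)-a\|_{\mathcal X}=O(\kappa),\qquad \|S_G(\theta)-S_G(\theta')-(a-a')\|_{\mathcal X}=O(\kappa\rho). \tag{11}$$
Similarly,
$$\log\frac{\|E(\theta)G\|_F^2}{\|E(\theta')G\|_F^2}-\big(\Psi(\theta)-\Psi(\theta')\big)=\log\frac{1+s}{1+s'}=O(\kappa\rho). \tag{12}$$

**The distance estimate.** Take a Frobenius-orthonormal basis $\{B_\alpha\}$ of $\operatorname{span}\{Z,Z'\}$, and apply Fact 2.3 to the at most four matrices $B_\alpha^TB_\beta$. For large $C$, the map $R\mapsto RG$ has condition number at most $2$ on this span. Any nonzero vectors $p,q$ satisfy
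$$\Big\|\frac p{\|p\|}-\frac q{\|q\|}\Big\|\le\frac{2\|p-q\|}{\|p\|}.$$
Applying this to the map and to its inverse gives $\rho/4\le\hat\rho\le4\rho$.

**Inexact exponentials.** Use Fact 2.2 with $\zeta=\xi/(1000\sqrt n)$, at a cost of $O(\sqrt{r\Lambda}+\Lambda)$ queries per column. We have $\|G\|_F=\sqrt n$, and on the events above $\|E(\theta)G\|_F\ge\|E(\theta)\|_F/2$. So $E(\theta)G$ is computed with relative error at most $\xi/500$, and $W_G(\theta)$ with Frobenius error at most $\xi/250$. The same holds for $\theta'$. By (2), each output changes by less than $\xi/2$. The computed $\hat\rho$ satisfies $\rho\le4\hat\rho+\xi$ and $\hat\rho\le4\rho+\xi$.

The second of these inequalities gives the bound on the number of columns. In step 2 of Diff we have $\kappa\le\xi/\sqrt{C(\xi^2+\hat\rho^2)}$, so the first gives $\kappa\rho\le5\xi/\sqrt C$. For large $C$, the errors $O(\kappa\rho)$ in (11) and (12) are thus at most $\xi/2$. The claim about $S_G(0)$ follows from the first bound in (11). $\square$

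## Appendix B: Proof of the Kernel Lemma

*Proof of Lemma 4.2.* Let $v_1,\dots,v_q$ be the queries. In round $i$, reveal $X^Tv_i$, and let $u_i$ be its normalized component orthogonal to $u_1,\dots,u_{i-1}$. Then reveal $Xu_i$. The revealed vectors determine the answer $XX^Tv_i$.

We claim that, conditionally on the first $i$ rounds, the block of $X$ with rows in $\{v_1,\dots,v_i\}^\perp$ and columns in $\{u_1,\dots,u_i\}^\perp$ is standard Gaussian. Suppose this holds after round $i-1$. The vector $v_i$ is then determined, so its row in the block is a standard Gaussian vector of dimension $n-k-i+1$, with direction $u_i$. The other rows are independent of this row. Revealing their components along $u_i$ leaves the remaining components standard Gaussian, which proves the claim.

In orthonormal bases that extend $(v_i)$ and $(u_i)$, we therefore have
$$X=\begin{pmatrix}X_{11}&0\\X_{21}&X_{22}\end{pmatrix}.$$
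Here $X_{22}$ is an $(n-q)\times(n-k-q)$ standard Gaussian matrix. The block $X_{11}$ is lower triangular, and the square of its $i$th diagonal entry has law $\chi^2_{n-k-i+1}$.

Since $I-P=X(X^TX)^{-1}X^T$, the formula for a principal minor of an inverse gives
$$\det(I-V^TPV)=\det(X_{11})^2\,\frac{\det(X_{22}^TX_{22})}{\det(X^TX)}.$$
For an $a\times b$ standard Gaussian matrix with $a\geq b$, the Gram determinant is distributed as a product of independent variables $\chi^2_{a-b+1},\dots,\chi^2_a$. Take logarithms and expectations, and use $z\le-\log(1-z)$:
$$\mathbb E\operatorname{tr}(V^TPV)\le-\mathbb E\log\det(I-V^TPV)=\sum_{j=n-q+1}^n\big(\mathbb E\log\chi_j^2-\mathbb E\log\chi^2_{j-k}\big).$$
With independent variables, the $j$th term equals $\mathbb E\log(1+\chi_k^2/\chi^2_{j-k})$. This is at most $k/(j-k-2)\le k/(n-q-k-1)$. $\square$

## Appendix C: AnchorShift++ Analysis

We first prove the standard regret bound for (10), dropping the coordinate index.

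**Claim C.1.** *For every $u\in[-1,1]$, we have $\sum_{t<T}p_{t+1}(x_t-u)\le4s_T$.*

*Proof.* Let $Q_t(z)=z\sum_{r=1}^tp_r+s_tz^2/2$, let $q_t=\min_{|z|\le1}Q_t(z)$, and let $d_t=p_{t+1}-p_t$. The point $x_t$ minimizes the $s_t$-strongly convex function $Q_t(z)+p_tz$, and $s_{t+1}\ge s_t$. So, for $|z|\le1$,
$$Q_{t+1}(z)\ge q_t+p_{t+1}x_t+d_t(z-x_t)+\tfrac{s_t}2(z-x_t)^2 .$$
If $d_t\neq0$, the last two terms sum to at least $-d_t^2/\max\{|d_t|/2,\,2s_t\}$. Moreover,
$$\frac{d_t^2}{\max\{|d_t|/2,\,2s_t\}}\le\frac{3d_t^2}{2s_t+|d_t|}\le\frac{3d_t^2}{s_t+s_{t+1}}=3(s_{t+1}-s_t).$$
Hence $p_{t+1}x_t\le q_{t+1}-q_t+3(s_{t+1}-s_t)$, and this also holds when $d_t=0$. Sum over $t$, and use $q_0=0$ and $q_T\le u\sum_{r=1}^Tp_r+s_T/2$. $\square$

The next claim takes the place of area convexity. Its proof is a chaining argument of Rademacher–Menshov type.

**Claim C.2.** *For every trajectory of (4),*
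$$\Xi:=\sum_i\Big(\sum_{t<T}\langle A_i,Y_{t+1}-Y_t\rangle^2\Big)^{1/2}\le10\sqrt{J+1}\,(1+\mathcal M).$$

*Proof.* Let $R_t=Z_{t+1}-Z_t$, so that $\sum_t\|R_t\|_F^2\le\mathcal M$. Since $A_i$ is symmetric,
$$\langle A_i,Y_{t+1}-Y_t\rangle=2\langle A_i,Z_tR_t\rangle+\langle A_i,R_t^2\rangle .$$
By (2), the second terms contribute at most $\sum_t\|R_t^2\|_*\le\mathcal M$ to $\Xi$.

For the first terms, let $\sigma_t$ be independent random signs. By (3) with $K=3$, followed by (2),
$$\sum_i\Big(\sum_t\langle A_i,Z_tR_t\rangle^2\Big)^{1/2}\le\sqrt3\,\mathbb E\Big\|A^*\Big(\sum_t\sigma_tZ_tR_t\Big)\Big\|_1\le\sqrt3\,\mathbb E\Big\|\sum_t\sigma_tZ_tR_t\Big\|_* .$$
Expand $Z_t$ by (5) and group the terms by link. Using $\|PQ\|_*\le\|P\|_F\|Q\|_F$,
$$\mathbb E\Big\|\sum_t\sigma_tZ_tR_t\Big\|_*\le\sum_{(j,b)}\|\Delta_{j,b}\|_F\Big(\sum_{t=b}^{b+2^j-1}\|R_t\|_F^2\Big)^{1/2}\le\sqrt{\mathcal V\,(J+1)\mathcal M}.$$
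The last step is Cauchy–Schwarz, since $J+1$ links are active at each time. By Lemma 3.4, $\mathcal V\mathcal M\le6(1+\mathcal M)^2$. The claim follows because $2\sqrt{18}+1<10$. $\square$

*Proof of Theorem 4.3.* Rescale so that $L=1$. Set $\tau=\epsilon/C$ and $\eta=1/(80\sqrt{J+1})$. Let $T=2^J$ be the least power of two with $\eta T\tau\ge\Gamma$. Then $\eta T\tau\le2\Gamma$, and
$$T=O(J^{3/2}\log n/\tau)=\tilde O(1/\epsilon).$$
Condition on the event of Lemma 3.3. For the analysis only, put $g_T=A^*(Y_T)$.

Each gradient error has $\ell_1$ norm at most $\tau$, so $\sum_is_{T,i}\le\Xi+2T\tau$. Sum Claim C.1 over the coordinates. Replacing $g_{t+1}$ by $A^*(Y_{t+1})$ costs another $2T\tau$. So, for every $u\in\mathcal X$,
$$\sum_{t<T}\big[\phi(x_t,Y_{t+1})-\phi(u,Y_{t+1})\big]\le4\Xi+10T\tau .$$
Multiply by $\eta$ and add (6). By Claim C.2, $4\eta\Xi\le(1+\mathcal M)/2$. With $\bar Y'=\frac1T\sum_{t=1}^TY_t$, maximizing over $U$ and $u$ gives
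$$\eta T\operatorname{gap}(\bar x,\bar Y')+\tfrac12\mathcal M\le\Gamma+\tfrac12+10\eta T\tau\le12\eta T\tau\le24\Gamma .$$
Thus $\operatorname{gap}(\bar x,\bar Y')\le12\tau$ and $\mathcal V=O(\Gamma)$. Since $\|\bar Y-\bar Y'\|_*\le2/T\le\tau$, we get $\operatorname{gap}(\bar x,\bar Y)\le13\tau$.

By Lemmas 3.2, 3.3 and 3.5, the run and the factored output together use $\tilde O(\epsilon^{-2})$ columns. Each column costs $\tilde O(\sqrt{\eta T})=\tilde O(\epsilon^{-1/2})$ queries. The columns of one sketch can be processed in parallel, and so can all the columns of $F$. The main loop draws $O(T)$ sketches, so $\tilde O(\epsilon^{-3/2})$ adaptive rounds suffice. $\square$
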